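\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\id}{\mathrm{id}}
\def\<{\langle}
\def\>{\rangle}

\title{Truly deformable hypersurfaces of $\Hy^k\times\Sf^{n-k+1}$:\\ a short proof and a shorter list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jimenez and Tojeiro proved that a truly deformable hypersurface of $\Hy^k\times\Sf^{n-k+1}$, with $n\geq 6$ and $2\leq k\leq n-1$, belongs locally to one of eight classes. We give a short, self-contained proof of a stronger statement: on an open dense subset, the hypersurface is locally either a product over a deformable hypersurface of one factor or is obtained by rotating a hypersurface of $\Hy^2\times\Sf^2$.
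\end{abstract}

\section{Introduction}

The isometric deformation problem asks how far a submanifold is determined by its induced metric. Given two isometric immersions $f$ and $g$ of $M^n$ into the same space, we call $g$ an \emph{isometric deformation} of $f$, and $f$ \emph{deformable}, if there is no nonempty open set on which they differ by an ambient isometry. The deformable hypersurfaces of Euclidean space were described by Sbrana \cite{Sb} and Cartan \cite{Ca1}, and those of the other space forms in \cite{DFT}. The conformal version of the problem was solved in dimension at least five by Cartan \cite{Ca2}. The book \cite{DT} covers these results.

For products of two space forms, a Bonnet-type theorem was proved in \cite{LTV} and \cite{Ko}, and the deformation problem was first taken up by Jimenez and Tojeiro \cite{JT}. They considered the product
\[
\Hy^k\times\Sf^{n-k+1}\subset\Les^{k+1}\oplus\R^{n-k+2}=\Les^{n+3}
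\]
of space forms of curvatures $-1$ and $1$, which lies in the light cone of the Lorentz space $\Les^{n+3}$. A linear isometry of $\Les^{n+3}$ that does not preserve the product may still carry one of its hypersurfaces to another, and the two are then called \emph{weakly congruent}. A \emph{true deformation} of $f$ is an isometric deformation $g$ that is nowhere of this kind. In other words, there is no nonempty open set on which $g=\Phi\circ f$ for a linear isometry $\Phi$ of $\Les^{n+3}$. If such a $g$ exists, $f$ is \emph{truly deformable}.

The result of \cite{JT} involves the following hypersurfaces. One says that $f$ is \emph{ruled} (\emph{conformally ruled}) if $M^n$ has a codimension one foliation whose leaves are totally geodesic (umbilical) in the ambient space. Next, write $\Q^r_\epsilon$ for $\Sf^r$, $\R^r$ or $\Hy^r$ when $\epsilon=1$, $0$ or $-1$. Open subsets of the two factors can be represented as warped products $\Hy^{k-r}\times_{\sigma_1}\Q_\epsilon^r$ and $\Sf^{n-k-s+1}\times_{\sigma_2}\Sf^s$, with the bases restricted to suitable open sets \cite{No}. Representing one or both factors in this way gives an isometry $\Psi$ from a warped product $B\times F$ onto an open subset of $\Hy^k\times\Sf^{n-k+1}$. If $f_0$ is a hypersurface of $B$, then
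\[
f=\Psi\circ(f_0\times\id_F)
\]
is called \emph{rotational of type I} if $F=\Sf^s$, \emph{rotational of type II} if $F=\Q_\epsilon^r$ comes from the hyperbolic factor, and \emph{doubly rotational} if $F=\Q_\epsilon^r\times\Sf^s$. In each case $f_0$ is the \emph{profile}.

\begin{theorem}[Jimenez--Tojeiro \cite{JT}]\label{JTthm}
Suppose that $n\geq 6$, $2\leq k\leq n-1$, and that $f\colon M^n\to\Hy^k\times\Sf^{n-k+1}$ is truly deformable. Each point of some open dense subset of $M^n$ has a neighborhood on which $f$ is one of the following:
\begin{itemize}
\item[(i)] a product $f_1\times\id$, with $f_1$ a deformable hypersurface of $\Hy^k$;
\item[(ii)] a product $\id\times f_2$, with $f_2$ a deformable hypersurface of $\Sf^{n-k+1}$;
\item[(iii)] ruled;
\item[(iv)] conformally ruled;
\item[(v)] rotational of type I with $k=2$ and profile in $\Hy^2\times\Sf^1$, or of type II with $k=n-1$ and profile in $\Hy^1\times\Sf^2$;
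\item[(vi)] rotational with profile in $\Hy^\ell\times\Sf^{4-\ell}$, either of type I with $k,\ell\in\{2,3\}$, or of type II with $k\in\{n-2,n-1\}$ and $\ell\in\{1,2\}$;
\item[(vii)] doubly rotational with profile in $\Hy^\ell\times\Sf^{3-\ell}$, $\ell\in\{1,2\}$;
\item[(viii)] doubly rotational with profile in $\Hy^\ell\times\Sf^{4-\ell}$, $\ell\in\{1,2,3\}$.
\end{itemize}
\end{theorem}

We prove this theorem in the following stronger form.

\begin{theorem}\label{main}
Under the hypotheses of Theorem \ref{JTthm}, each point of some open dense subset of $M^n$ has a neighborhood on which $f$ is as in (i), as in (ii), or
\begin{itemize}
\item[$(*)$] has a hypersurface $f_0\colon M_0^3\to\Hy^2\times\Sf^2$ as profile, being rotational of type I if $k=2$, rotational of type II if $k=n-1$, and doubly rotational if $3\leq k\leq n-2$.
\end{itemize}
\end{theorem}

The hypersurfaces in $(*)$ belong to (vi) or (viii), with $\ell=2$. Hence Theorem \ref{main} contains Theorem \ref{JTthm}.

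The proof in \cite{JT} has two parts. The first uses a structure theorem for flat bilinear forms to show that $f$ and a true deformation $g$ share a principal curvature $\lambda$ on a distribution $\Delta$ of rank at least $n-2$. The second treats five cases separately by computations in adapted frames, and recognizes the rotational hypersurfaces through Hiepko's theorem \cite{Hi} and a version of N\"olker's theorem \cite{No}.

We keep the outline of the first part. The relations \eqref{rel} and most of Proposition \ref{common}, including the idea of its dimension count, come from \cite{JT}, and the common eigenspace goes back to Cartan \cite{Ca2}. All of this is proved again here, with a direct diagonalization in place of the theory of flat bilinear forms.

The main simplification is in the second part, which we replace by one argument. Let $P$ be the orthogonal projection of $\Les^{n+3}$ onto $\R^{n-k+2}$, and let $\Phi(x)$ be the Lorentz transformation that takes the frame of $f$ at $x$ to that of $g$. Unless $f$ is a product, the operator $P-\Phi^{-1}P\Phi$ is nonzero, and so it has rank at least two because it is traceless. Its image, together with Cartan's curvature sphere $N+\lambda f$, then fills the whole orthogonal complement of a leaf of $\Delta$. This forces $N+\lambda f$ to stay in a fixed $P$-invariant subspace of dimension four, which gives the rotational symmetry. The map $\Phi$ is the usual device in uniqueness proofs for submanifolds, and the facts about pairs of projections that we need are elementary ones (compare \cite{Ha}). No result of \cite{JT} is assumed.

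Section \ref{Sec:prelim} collects the structure equations. Section \ref{Sec:rot} gives a criterion for $(*)$, and Section \ref{Sec:weak} introduces $\Phi$. In Section \ref{Sec:alg} we compare the Gauss equations of $f$ and $g$. Theorem \ref{main} is proved in Section \ref{Sec:truly}, and Section \ref{Sec:final} shows that $(*)$ cannot be removed from it.

\section{Preliminaries}\label{Sec:prelim}

From now on $n\geq 6$ and $2\leq k\leq n-1$. To \emph{shrink} $M^n$ means to replace it by a suitable nonempty connected open subset. We write $d_X$ for the derivative of a vector-valued or operator-valued function in the direction $X$.

We regard an isometric immersion $f\colon M^n\to\Hy^k\times\Sf^{n-k+1}$ as a map into $\Les^{n+3}$, with components $f^1=(I-P)f$ and $f^2=Pf$. Thus
\[
\<f,f\>=0,\qquad \<f^1,f^1\>=\<f^1,f\>=-1,\qquad \<f^2,f^2\>=\<f^2,f\>=1.
\]
Let $N$ be a local unit normal field of $f$ in the product and $A$ its shape operator. As in \cite{LTV,JT}, define a symmetric endomorphism $R$ and a one-form $S$ by
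\[
\<RX,Y\>=\<Pf_*X,f_*Y\>,\qquad S(X)=\<Pf_*X,N\>.
\]
Then $R$ records how the metric is shared between the two factors:
\begin{equation}\label{share}
\|f^2_*X\|^2=\<RX,X\>,\qquad \|f^1_*X\|^2=\|X\|^2-\<RX,X\>.
\end{equation}
Taking inner products with $f_*TM$, $N$, $f$ and $f^2$, one checks that
\begin{align}
d_X(f_*Y)&=f_*\nabla_XY+\<AX,Y\>N+\<X,Y\>f^1-\<RX,Y\>f,\label{dY}\\
d_XN&=-f_*AX-S(X)f.\label{dN}
\end{align}
The tangent parts of the integrability conditions of \eqref{dY} and \eqref{dN} are the equations of Gauss and Codazzi,
\begin{gather}
\mathcal{R}(X,Y)=AX\wedge AY+X\wedge RY+RX\wedge Y-X\wedge Y,\label{Gauss}\\
(\nabla_XA)Y-(\nabla_YA)X=S(X)Y-S(Y)X.\label{Codazzi}
\end{gather}
Here $\mathcal R$ is the curvature tensor of $M^n$, and the bivector $X\wedge Y$ acts by $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$. When there are two immersions, we distinguish their data by the subscripts $f$ and $g$.

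\section{Rotational and doubly rotational hypersurfaces}\label{Sec:rot}

We first recall the warped product representations that we need (see \cite{No}). Let $\Q^m$ be either $\Hy^k$ or $\Sf^{n-k+1}$, assume that $m\geq 3$, and let $W$ be a two-dimensional linear subspace of the vector space containing $\Q^m$. Define an isometric immersion $h$ of a space $\Q_\epsilon^{m-2}$ into that vector space as follows.
\begin{itemize}
\item If $W^\perp$ is space-like, $h$ is the inclusion of its unit sphere.
\item If $W^\perp$ is time-like, $h$ is the inclusion of $\Hy^k\cap W^\perp$.
\item If $W$ is degenerate, choose future-pointing null vectors $a\in W$ and $b$ with $\<a,b\>=-1/2$, and put $h(v)=b+v+\|v\|^2a$ for $v\in\R^{m-2}=(W\oplus\R b)^\perp$.
\end{itemize}
In each case, the image of $h_*$ is orthogonal to $W$ and to $h$, and every point of $\Q^m\setminus W$ is uniquely of the form $w+\sigma h(v)$ with $w\in W$ and $\sigma>0$. For fixed $v$, these points form an open subset $O$ of a totally geodesic surface $\Q^2\subset\Q^m$. Hence $((w,\sigma),v)\mapsto w+\sigma h(v)$ is an isometry of $O\times_\sigma\Q_\epsilon^{m-2}$ onto $\Q^m\setminus W$. The tangent spaces of its fibers are orthogonal to $W$.

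\begin{proposition}\label{rot}
Let $W_1\subset\Les^{k+1}$ and $W_2\subset\R^{n-k+2}$ be two-dimensional linear subspaces. If $N+\lambda f$ takes values in $W_1\oplus W_2$ for some function $\lambda$, then, after shrinking $M^n$, the hypersurface $f$ is as in $(*)$.
\end{proposition}

\begin{proof}
If the $j$th factor has dimension $m\geq 3$, then $f^j$ has rank at least $m-1\geq 2$, whereas $W_j$ meets that factor in at most a curve. So we may assume that $f^j$ avoids $W_j$. Let $\Psi$ be the product of the representations determined by $W_1$ and $W_2$, where a factor of dimension two is left as it is. The domain of $\Psi$ is $B\times F$, with $B$ open in $\Hy^2\times\Sf^2$ and
\[
F=\Sf^{n-3}\ \ (k=2),\qquad F=\Q_\epsilon^{n-3}\ \ (k=n-1),\qquad F=\Q_\epsilon^{k-2}\times\Sf^{n-k-1}\ \ \text{otherwise}.
\]
A vector tangent to the fiber through $f(x)$ is orthogonal to $W_1\oplus W_2$ and to $f(x)$. It is therefore orthogonal to $N(x)$, that is, tangent to $f$. So the projection of $\Psi^{-1}\circ f$ to $B$ has constant rank three, and the rank theorem gives $\Psi^{-1}\circ f=f_0\times\id_F$ locally.
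\end{proof}

\section{Weak congruence}\label{Sec:weak}

Let $f,g\colon M^n\to\Hy^k\times\Sf^{n-k+1}$ be isometric immersions and let $\rho\in C^\infty(M)$. At each point of $M^n$, the formulas
\begin{equation}\label{Phi}
\Phi f_*X=g_*X,\quad \Phi f=g,\quad \Phi N_f=N_g+\rho g,\quad \Phi f^1=g^1+\rho N_g+\frac{\rho^2}{2}g
\end{equation}
define a linear isometry $\Phi$ of $\Les^{n+3}$. The operators $\Omega(X)=\Phi^{-1}d_X\Phi$ are skew-adjoint, and differentiating $\Phi f=g$ gives
\begin{equation}\label{Omegaf}
\Omega(X)f=0.
\end{equation}

\begin{lemma}\label{dPhi}
We have $d_X\Phi=0$ for every tangent vector $X$ such that
\begin{equation}\label{rel}
A_gX=A_fX+\rho X,\quad (R_f-R_g)X=\rho A_fX+\frac{\rho^2}{2}X,\quad (S_g-S_f)(X)=X(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Apply $(d_X\Phi)w=d_X(\Phi w)-\Phi\, d_Xw$ to $w=f_*Y$ and $w=N_f$. By \eqref{dY} and \eqref{dN},
\begin{align*}
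(d_X\Phi)f_*Y&=\<(A_g-A_f-\rho I)X,Y\>N_g+\big\<(R_f-R_g-\rho A_f-\tfrac{\rho^2}{2}I)X,Y\big\>g,\\
(d_X\Phi)N_f&=-g_*(A_g-A_f-\rho I)X+\big(X(\rho)-(S_g-S_f)(X)\big)g.
\end{align*}
Both vanish by \eqref{rel}. In view of \eqref{Omegaf}, the kernel of $\Omega(X)$ contains a hyperplane. A skew-adjoint operator has even rank, so $\Omega(X)=0$.
\end{proof}

\section{An algebraic lemma}\label{Sec:alg}

At each point, the Gauss equations of $f$ and $g$ say that $A=A_f$, $A'=A_g$ and $C=R_f-R_g$ satisfy
\begin{equation}\label{GaussDiff}
A'X\wedge A'Y-AX\wedge AY=X\wedge CY+CX\wedge Y.
\end{equation}

\begin{lemma}\label{alg}
Let $A$, $A'$ and $C$ be symmetric endomorphisms of $\R^n$, $n\geq 6$, that satisfy \eqref{GaussDiff}.
\begin{itemize}
\item[(a)] If $A'=A+\rho I$, then $C=\rho A+\frac{\rho^2}{2}I$.
\item[(b)] If neither $A'-A$ nor $A'+A$ is a multiple of $I$, then there are $\lambda,\lambda'\in\R$ such that $\dim\big(\ker(A-\lambda I)\cap\ker(A'-\lambda'I)\big)\geq n-2$ and
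\begin{equation}\label{Cformula}
C=\lambda'A'-\lambda A+\tfrac12(\lambda^2-\lambda'^2)I.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $U=A'-A$, $V=A'+A$, and consider the symmetric product $(U\bullet V)(X,Y)=UX\wedge VY+VX\wedge UY$. Then \eqref{GaussDiff} reads $U\bullet V=2I\bullet C$. More generally, for all $u,v\in\R$,
\begin{equation}\label{shift}
(U-uI)\bullet(V-vI)=I\bullet K,\qquad K=2C-vU-uV+uvI.
\end{equation}

We first note that $K=0$ whenever $Z=\ker(U-uI)\cap\ker(V-vI)$ has dimension at least two. Indeed, let $\kappa(Y)=\<KY,Y\>$. Evaluating \eqref{shift} on an orthonormal pair $T,Y$ with $T\in Z$, and taking the inner product with $T\wedge Y$, gives $\kappa(T)+\kappa(Y)=0$. Applying this to the three pairs in an orthonormal triple $T,T',Y$ with $T,T'\in Z$ yields $\kappa(T)=0$. Every unit vector $Y$ is orthogonal to some unit $T\in Z$, so $\kappa=0$.

(a) Take $u=\rho$. Since $U-uI=0$, the left side of \eqref{shift} vanishes, and the preceding argument applies with $Z$ replaced by $\R^n$. For $v=0$ it gives $2C=\rho V=2\rho A+\rho^2I$.

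(b) We claim that $U$ has an eigenvalue of multiplicity at least $n-2$. Let $e_1,\dots,e_n$ be orthonormal eigenvectors of $U$ with eigenvalues $u_1\leq\dots\leq u_n$, and set $v_j=\<Ve_j,e_j\>$. For a unit vector $Y\perp e_j$, the inner product of $(U\bullet V)(e_j,Y)=2(I\bullet C)(e_j,Y)$ with $e_j\wedge Y$ gives
\begin{equation}\label{eig}
u_j\<VY,Y\>+v_j\<UY,Y\>=2\<Ce_j,e_j\>+2\<CY,Y\>.
\end{equation}
For $i=1,2,3$ put $i'=n-3+i$. The three pairs $\{i,i'\}$ are disjoint because $n\geq 6$. If the claim fails, then $u_i<u_{i'}$, and we may define $m_i=(v_{i'}-v_i)/(u_{i'}-u_i)$. Subtracting \eqref{eig} for $j=i$ and $j=i'$ shows that
\[
\<(V+m_iU)Y,Y\>\ \text{ is constant on the unit sphere of }\ H_i=\{e_i,e_{i'}\}^\perp.
\]
Comparing $Y=e_l$ with $Y=e_{l'}$ gives $m_i+m_l=0$ for distinct $i,l\in\{1,2,3\}$. Hence $m_1=m_2=m_3=0$. Any two vectors of the basis lie in a common $H_i$, so $\<VY,Y\>$ is constant on the unit circle of every coordinate plane. Thus $V$ is a multiple of $I$, a contradiction.

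The claim holds for $V$ as well, by symmetry. So there are $u,v$ such that $U_0=U-uI$ and $V_0=V-vI$ both have rank one or two. Then $\dim Z\geq n-4\geq 2$, and hence $K=0$. Now \eqref{shift} gives $V_0X\wedge U_0Y=0$ for all $X\in\ker U_0$ and all $Y$. If $U_0$ has rank two, it follows that $\ker U_0\subset\ker V_0$, and likewise with $U_0$ and $V_0$ interchanged. Therefore $\dim Z\geq n-2$, this being obvious if both ranks are one. For $\lambda=(v-u)/2$ and $\lambda'=(v+u)/2$ we have $Z=\ker(A-\lambda I)\cap\ker(A'-\lambda'I)$, and $K=0$ is \eqref{Cformula}.
\end{proof}

\begin{corollary}\label{trivial}
If $g$ is a true deformation of $f$, then the closed set where $A_g-A_f$ or $A_g+A_f$ is a multiple of $I$ has empty interior.
\end{corollary}

\begin{proof}
Otherwise, after shrinking $M^n$ and possibly reversing $N_g$, we have $A_g=A_f+\rho I$ with $\rho$ smooth. The difference of the two Codazzi equations is then
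\[
X(\rho)Y-Y(\rho)X=(S_g-S_f)(X)Y-(S_g-S_f)(Y)X,
\]
so $S_g-S_f=d\rho$. Together with Lemma \ref{alg}(a), this shows that \eqref{rel} holds for all $X$. By Lemma \ref{dPhi}, $g=\Phi\circ f$ with $\Phi$ constant, a contradiction.
\end{proof}

\section{Truly deformable hypersurfaces}\label{Sec:truly}

In this section $g$ is a true deformation of $f$. We distinguish two cases, according to whether $R_f$ and $R_g$ coincide.

\subsection{The case $R_f=R_g$}

\begin{proposition}\label{split}
If $R_f=R_g$ on $M^n$, then, after shrinking $M^n$, the hypersurface $f$ is as in (i) or (ii).
\end{proposition}

\begin{proof}
By \eqref{share}, $\|f^j_*X\|=\|g^j_*X\|$ for $j=1,2$. Suppose that $f^j$ is a submersion at some point. Near that point $g^j$ is constant on the fibers of $f^j$, so $g^j=\tau_j\circ f^j$ for a local isometry $\tau_j$ of the $j$th factor, and $\tau_j$ extends to a global isometry. As $f$ and $g$ are nowhere congruent, $f^1$ and $f^2$ cannot both be submersions at the same point.

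The map $f^j$ fails to be a submersion exactly where $N_f$ is tangent to the $j$th factor. So at each point one of the two maps is a submersion, and after shrinking we may assume that it is always the same one, say $f^2$. Then $N_f$ is everywhere tangent to $\Hy^k$. Hence $f^1$ has constant rank $k-1$, and locally $f=f_1\times\id$ for a hypersurface $f_1$ of $\Hy^k$. From $\|f^1_*X\|=\|g^1_*X\|$ we get $g=g_1\times\tau_2$, where $g_1$ induces the same metric as $f_1$. If $f_1$ and $g_1$ were congruent on an open set, the same would be true of $f$ and $g$. Thus $f_1$ is deformable, and (i) holds. If instead $f^1$ is the submersion, we obtain (ii) in the same way.
\end{proof}

\subsection{The case $R_f\neq R_g$}

\begin{proposition}\label{common}
Assume that $R_f\neq R_g$ at every point. After shrinking $M^n$ and possibly reversing $N_g$, there is a smooth nowhere vanishing function $\lambda$ such that
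\[
\Delta=\ker(A_f-\lambda I)\cap\ker(A_g-\lambda I)
\]
is an integrable distribution of rank at least $n-2$, and
\begin{equation}\label{onDelta}
R_fT=R_gT,\qquad S_f(T)=T(\lambda)=S_g(T)\qquad\text{for all } T\in\Delta.
\end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{trivial}, we may assume that Lemma \ref{alg}(b) applies at every point. Shrinking further, we may assume that the principal curvatures of $f$ and $g$ have constant multiplicities. Then $\lambda$ and $\lambda'$ are smooth, being the only principal curvatures of multiplicity greater than $n/2$. We may also assume that their common eigenspace $\Delta$ has constant dimension.

By \eqref{Cformula}, $R_f-R_g=cI$ on $\Delta$, where $c=(\lambda'^2-\lambda^2)/2$. If $c>0$ at some point, then \eqref{share} shows that both $f^2_*$ and $g^1_*$ are injective on $\Delta$ there. This gives $n-2\leq n-k+1$ and $n-2\leq k$, whence $n\leq 5$. The case $c<0$ is excluded by interchanging $f$ and $g$. So $c=0$, that is, $R_f=R_g$ on $\Delta$ and $\lambda'=\pm\lambda$. Since $R_f\neq R_g$, formula \eqref{Cformula} shows that $\lambda$ never vanishes. The sign is therefore constant, and we choose $N_g$ so that $\lambda'=\lambda$.

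For sections $T,T'$ of $\Delta$, the Codazzi equation of either immersion becomes
\[
(A-\lambda I)[T,T']=\big(T(\lambda)-S(T)\big)T'-\big(T'(\lambda)-S(T')\big)T.
\]
The left side is orthogonal to $\Delta$ and the right side lies in $\Delta$, so both vanish. This proves the integrability of $\Delta$ and the rest of \eqref{onDelta}.
\end{proof}

The next result is the main step of the proof.

\begin{proposition}\label{key}
In the situation of Proposition \ref{common}, after shrinking $M^n$, the map $s=N_f+\lambda f$ takes values in $W_1\oplus W_2$ for fixed two-dimensional subspaces $W_1\subset\Les^{k+1}$ and $W_2\subset\R^{n-k+2}$.
\end{proposition}

\begin{proof}
We work in a coordinate box adapted to the foliation $\Delta$, with coordinate fields $\partial_1,\dots,\partial_n$. If a map is constant along the leaves, then so are its partial derivatives. Define $\Phi$ by \eqref{Phi} with $\rho=0$, and set
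\[
\Omega_i=\Phi^{-1}\partial_i\Phi,\qquad Q=\Phi^{-1}P\Phi,\qquad D=P-Q,\qquad E=\operatorname{Im}D.
\]
By \eqref{onDelta}, Lemma \ref{dPhi} and \eqref{dN}, both $\Phi$ and $s$ are constant along the leaves. Hence so are $D$, $\Omega_i$ and $\partial_is$.

\medskip\noindent
\emph{Step 1: $E$ is $P$-invariant, and $PE$ and $(I-P)E$ are both nonzero.}
The invariance follows from the identity $PD=D(I-Q)$. Since $\Phi f^j=g^j$, the operator $D$ annihilates $f^1$ and $f^2$, and $P$ and $Q$ act as orthogonal projections on the Euclidean space $\{f^1,f^2\}^\perp$. In particular,
\begin{equation}\label{Eperp}
E\subset\{f^1,f^2\}^\perp.
\end{equation}
Now $D$ is traceless, and it is nonzero because $\<Df_*X,f_*Y\>=\<(R_f-R_g)X,Y\>$. So it has unit eigenvectors $e_+,e_-\in E$ with a positive and a negative eigenvalue, respectively. They satisfy
\[
\<Pe_+,e_+\>>\<Qe_+,e_+\>\geq 0,\qquad \<Pe_-,e_-\><\<Qe_-,e_-\>\leq 1.
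\]
Thus $Pe_+\neq 0$ and $(I-P)e_-\neq 0$.

\medskip\noindent
\emph{Step 2: $\dim E=2$, and $E\oplus\R s$ contains $\partial_is$ and the image of $\Omega_i$.}
Let $L$ be the leaf through a point $x$, and let $\Gamma=f(L)^\perp\subset\Les^{n+3}$. The linear span of $f(L)$ contains the subspace $f_*\Delta(x)\oplus\R f(x)$ of $f(x)^\perp$. It also contains $d_T(f_*T)$ for a unit section $T$ of $\Delta$, and $\<d_T(f_*T),f\>=-1$. So this span has dimension at least $n$, and
\[
\dim\Gamma\leq 3.
\]
A map that is constant on $L$ and pointwise orthogonal to $f$ has its value on $L$ in $\Gamma$. This applies to $s$, to $\partial_is$, and to $Dw$ and $\Omega_iw$ for any fixed $w\in\Les^{n+3}$. Indeed, $\<s,f\>=0$ and $\<\partial_is,f\>=-\<s,\partial_if\>=0$, while $\<Dw,f\>=0$ by \eqref{Eperp} and $\<\Omega_iw,f\>=0$ by \eqref{Omegaf}.

Write $s^1=(I-P)s$ and $s^2=Ps$. Since
\[
\<s,f^2\>=\<s^2,f^2\>=-\<s^1,f^1\>=\lambda\neq 0,
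\]
none of $s$, $s^1$, $s^2$ lies in $E$, by \eqref{Eperp}. As $\dim E\geq 2$ by Step 1, we conclude that $\dim E=2$ and $\Gamma=E\oplus\R s$.

\medskip\noindent
\emph{Step 3: the subspaces.}
By the first two steps,
\[
W_1=(I-P)E\oplus\R s^1\quad\text{and}\quad W_2=PE\oplus\R s^2
\]
are two-dimensional at every point. Their sum $W$ contains $E\oplus\R s$. It is invariant under $P$ and $D$, hence under $Q$. As a bundle over $M^n$, it is spanned by $s$, $Ps$ and the sections $Dw$ with $w$ fixed. The derivatives of these sections are
\[
\partial_is,\qquad P\,\partial_is,\qquad (\partial_iD)w=\Omega_iQw-Q\,\Omega_iw,
\]
and all of them lie in $W$ by Step 2. Thus $W$ is constant, and so are $W_1=(I-P)W$ and $W_2=PW$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It suffices to show that every nonempty open set $\mathcal U\subset M^n$ contains a nonempty open subset on which (i), (ii) or $(*)$ holds. Let $g$ be a true deformation of $f$; it remains one on $\mathcal U$. If $R_f=R_g$ on $\mathcal U$, Proposition \ref{split} gives (i) or (ii). Otherwise we restrict to the open subset of $\mathcal U$ where $R_f\neq R_g$, and Propositions \ref{common}, \ref{key} and \ref{rot} give $(*)$. This proves Theorem \ref{main}, and with it Theorem \ref{JTthm}.\qed

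\section{Remarks on the converse}\label{Sec:final}

The products in (i) and (ii) were observed to be truly deformable in \cite{JT}. We do not determine which hypersurfaces in $(*)$ are truly deformable, but the following example shows that this class is needed for all $n$ and $k$.

\begin{example}
Choose space-like planes $W_1\subset\Les^{k+1}$ and $W_2\subset\R^{n-k+2}$, identify each with $\mathbb C$, and let $\Hy^{n-2}$ be the future unit hyperboloid of $(W_1\oplus W_2)^\perp$. Define $f\colon\R^2\times\Hy^{n-2}\to\Hy^k\times\Sf^{n-k+1}$ by
\[
f(u,v,z)=\frac{(e^{iu},e^{iv})+\sqrt2\,z}{\varrho},\qquad \varrho=\sqrt{1+2\|Pz\|^2}.
\]
The numerator is a null vector, so the induced metric is $\varrho^{-2}(du^2+dv^2+2\<dz,dz\>)$. The rotation $\tau$ of the $(u,v)$-plane by an angle $\theta\in(0,\pi/2)$ is an isometry of this metric. Moreover, $f\circ\tau$ is a true deformation of $f$, because $e^{i(u\cos\theta-v\sin\theta)}$ is not a linear combination of $1$, $e^{\pm iu}$ and $e^{\pm iv}$ on any open set.

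A unit normal field is $N=\big((e^{iu},-e^{iv})+f/\varrho\big)/\sqrt2$, and $\|PN\|^2=\|Pz\|^2/\varrho^2$ lies strictly between $0$ and $1$ wherever $Pz\neq 0$. So $f$ is not as in (i) or (ii) on any open set.
\end{example}

\begin{remark}
The last section of \cite{JT} proposes true deformations of ruled hypersurfaces that are not products, obtained by changing $A$ while keeping $R$ and $S$. Proposition \ref{split} shows that deformations of this kind do not exist. The discrepancy comes from the identity $X\<PN,N\>=-2S(AX)$, a consequence of \eqref{dN}, which the modified shape operators do not satisfy. That construction plays no role in Theorem \ref{JTthm}.
\end{remark}

\end{document}
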